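\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Integrable pair potentials for identical particles on a line and on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of finding the pair potentials $f$ for which $n\geqslant3$ identical particles in one dimension have an integral, polynomial in the momenta, besides energy and momentum. The known uniqueness theorems for the Calogero--Moser potentials prescribe the degree or the leading term of the integral. We allow any degree, in classical and in quantum mechanics. On a circle, we show that a meromorphic potential with one such integral is a Weierstrass function. On a line, under the usual assumption that the leading coefficients of the integral are constant, we show that an analytic potential is a Weierstrass function plus a polynomial. If, in addition, $f$ is even and the system is completely integrable, then $f$ is a Weierstrass function or $gx^{-2}+bx^2$, up to a constant.
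\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the problem of finding all pair potentials that make a system of identical particles in one dimension integrable. Let $n\geqslant3$ and
\begin{equation}\label{eq:H}
H=\frac12\sum_{i=1}^np_i^2+V(x),\qquad V(x)=\sum_{i<j}f(x_i-x_j),
\end{equation}
regarded as a classical Hamiltonian or as a Schr\"odinger operator. The energy $H$ and the momentum $P=\sum p_i$ are conserved for every $f$. Further integrals polynomial in the momenta are known for the Calogero--Moser potentials: the Weierstrass function $g\wp(x)$, its degenerations $gx^{-2}$, $g\sin^{-2}\kappa x$, $g\sinh^{-2}\kappa x$, and the confining potential $gx^{-2}+bx^2$ \cite{Cal,Mos,OP1,OP2}. It is an old question whether there are any others. We show that there are none on a circle. We also show that, on a line, there are no other even analytic potentials that are completely integrable by integrals with constant leading coefficients, which is the notion of integrability used in \cite{CV}. The degrees of the integrals are arbitrary.

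The Weierstrass function is known to be forced by a cubic integral, under symmetry assumptions, by the work of Pidkuiko and Stepin \cite{PS} and Braden \cite{Bra}; see also \cite{BP}. Ochiai, Oshima, and Sekiguchi \cite{OOS,OS} classified the symmetric commuting families whose leading terms are the basic invariants of a classical Weyl group. For unrestricted degree, the results we know concern special classes of potentials. Kozlov \cite{Koz} ruled out a complete set of polynomial integrals for nonconstant smooth periodic $f$. Denisova, Kozlov, and Treschev \cite{DKT} ruled out a single additional integral for three smooth periodic interactions in two degrees of freedom. Exponential potentials were treated by Kozlov and Treshchev \cite{KT}, polynomial ones by Vus \cite{Vus}, and potentials with given inverse square singularities by Taniguchi \cite{Tan}. The parallel question for nearest neighbor interactions is studied in \cite{KKT}.

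Our approach shares some features with the scheme by which Nagloo, Ovchinnikov, and Thompson \cite{NOT} found the polynomial vector fields that commute with $\ddot x=f(x)$. They expand the commutation relation in powers of the velocity, split the resulting triangular system by parity, and let the leading term of $f$ decide whether the system can be solved. For \eqref{eq:H}, the first three equations of one parity class give a functional equation for a primitive of $f$. This computation is related to the perturbation arguments of \cite{Koz,DKT}. The functional equation continues $f$ to the whole plane and determines its poles. We then replace $f$ by its leading term at infinity. In several variables this is done by rescaling, in the spirit of Ziglin's lemma \cite{Zig}, and it leads to three model systems that can be examined directly.

The condition $n\geqslant3$ is necessary, since two particles are integrable for every $f$. On a line, the condition on the leading coefficients cannot simply be omitted (see Example~\ref{ex:quartic}), and we do not classify the nonperiodic potentials for which it fails. Complete integrability, rather than one additional integral, is used only if $f-gx^{-2}$ is a polynomial.

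Section~\ref{sec:defs} contains the terminology and some general facts about integrals. In Section~\ref{sec:main}, we state and prove Theorem~\ref{thm:main} and derive its corollaries.

\section{Basic terminology and related results}\label{sec:defs}
Throughout, $V$ is holomorphic near a point $x_0\in\C^n$ and is invariant under simultaneous translation of all $x_i$. We write
\[
D=p\cdot\nabla_x,\qquad p_\rho=\rho\cdot p,\qquad\partial_\rho=\rho\cdot\nabla_p\quad(\rho\in\C^n),\qquad x_{ij}=x_i-x_j,
\]
and $p^2=\sum p_i^2$, $X=\sum x_i$. The standard basis of $\C^n$ is $e_1,\ldots,e_n$.

\begin{de}
Let $F=F_N+\ldots+F_0$, where $F_j$ is a form of degree $j$ in $p$ whose coefficients are holomorphic near $x_0$. Set $F_j=0$ for all other $j$. We call $F$ an \emph{integral} of the system $(V,\hbar^2)$ if, for all $j$,
\begin{equation}\label{eq:system}
DF_j=\sum_{r\text{ odd}}\Big(-\frac{\hbar^2}4\Big)^{\frac{r-1}2}\sum_{|\nu|=r}\frac1{\nu!}\,\partial_x^\nu V\;\partial_p^\nu F_{j+1+r}.
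\end{equation}
If $F_N\neq0$, then $N$ is the \emph{degree} and $F_N$ is the \emph{symbol} of $F$. The space of integrals of degree at most $N$ is denoted by $I_N(V,\hbar^2)$.
\end{de}

For $\hbar=0$, system \eqref{eq:system} says that $F$ Poisson commutes with $H=\frac12p^2+V$. For $\hbar\ne0$, it says that the differential operator with Weyl symbol $F$ commutes with $-\frac{\hbar^2}2\Delta+V$. In the latter case, products and commutators of integrals are those of operators. The system is triangular, and it couples only components $F_j$ of the same parity.

\begin{de}
A symbol is \emph{constant} if it does not depend on $x$, and \emph{trivial} if it is a polynomial in $P$ and $p^2$. A system is \emph{rigid} if all its integrals have trivial symbols. It is \emph{completely integrable} if it has $n$ algebraically independent, pairwise commuting integrals.
\end{de}

Let $t_N$ be the number of monomials $P^aH^b$ with $a+2b\leqslant N$. A system is rigid if and only if all its integrals are polynomials in $P$ and $H$, that is, $\dim I_N=t_N$ for all $N$. We will also use the following observation:
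\begin{equation}\label{eq:rot}
\text{\parbox{.85\textwidth}{A constant symbol that is invariant under the rotations of each plane $\langle e_1-e_i,\,e_1-e_j\rangle$, $1<i<j$, is trivial.}}
\end{equation}
Indeed, the generators of these rotations span the orthogonal Lie algebra of the hyperplane $P=0$.

For a discrete subgroup $\Lambda\subset\C$ of rank $0$, $1$, or $2$, let
\[
\wp_\Lambda(x)=x^{-2}+\sum_{\omega\in\Lambda\setminus\{0\}}\big((x-\omega)^{-2}-\omega^{-2}\big).
\]
For rank $1$, this is $\kappa^2\sin^{-2}\kappa x$ plus a constant, for some $\kappa\in\C$.

We need two known results. The first is a special case of the theorem of Morales-Ruiz and Ramis \cite{MR}; see also Yoshida \cite{Yos}.

\begin{theorem}\label{thm:MR}
Let $V$ be a homogeneous polynomial of even degree $d\geqslant4$ such that $\frac12p^2+V$ has $n$ independent polynomial first integrals in involution. Let $\nabla V(c)=c\neq0$. Then every eigenvalue of the Hessian $V''(c)$ has one of the forms
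\[
j+\tfrac d2j(j-1),\qquad\tfrac{d-1}{2d}+\tfrac d2j(j+1),\qquad-\tfrac18+\tfrac29(1+3j)^2\ \ (\text{only if }d=4),
\]
with $j\in\Z$. In particular, no eigenvalue lies in the interval $(1,d-1)$.
\end{theorem}

The second belongs to Wiman--Valiron theory \cite{Hay}.

\begin{theorem}\label{thm:WV}
Let $h$ be a transcendental entire function with maximum modulus $\mathcal M(r)$. There are sequences $z_k\to\infty$ and $\nu_k\to+\infty$ such that $|h(z_k)|=\mathcal M(|z_k|)$, $\nu_k\leqslant(\log\mathcal M(|z_k|))^2$, and
\[
h(z_k+\xi z_k/\nu_k)/h(z_k)\longrightarrow e^\xi
\]
locally uniformly in $\xi\in\C$.
\end{theorem}

\begin{ex}\label{ex:quartic}
Let $n=3$, and let $(r,\theta)$ be polar coordinates in the plane $X=0$. Then $\sum x_{ij}^2=3r^2$, $\sum x_{ij}^4=\frac92r^4$, and $\sum x_{ij}^{-2}=S(\theta)r^{-2}$ for some function $S$. Hence, for
\[
f=gx^{-2}+bx^2+b'x^4,
\]
the system has the integral $L^2+2gS(\theta)$, where $L$ is the angular momentum in this plane. Its symbol $L^2$ is not constant.
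\end{ex}

The next three propositions collect elementary properties of system \eqref{eq:system}.

\begin{proposition}\label{prop:finite}
\leavevmode
\begin{enumerate}
\item If $G$ is a form of degree $j$ in $p$ with holomorphic coefficients and $DG=0$, then $G$ is a polynomial in $x$ of degree at most $j$.
\item For $F\in I_N(V,\hbar^2)$, let $w$ be the vector of all derivatives of order at most $N$ of the coefficients of $F$. Then $\partial w/\partial x_i=A_iw$, where the entries of $A_i$ are universal polynomials in $\hbar^2$ and the derivatives of $V$.
\item If $V$ is a polynomial of degree $d$, then every $F\in I_N(V,0)$ is a polynomial in $x$ of degree at most $(d+1)N$.
\end{enumerate}
\end{proposition}
\begin{proof}
The operators $D$ and $x\cdot\nabla_p$ generate a locally finite action of $\mathfrak{sl}_2$ on $\C[x,p]$, in which a form of degree $e$ in $x$ and $j$ in $p$ has weight $j-e$. Hence $D$ is injective on such forms if $e>j$. Applying this to the Taylor series of $G$ gives (1). Taking $e=N+1$, we see that the derivatives of order $N+1$ of the coefficients of $F_j$ are constant linear combinations of the derivatives of order $N$ of the coefficients of $DF_j$. Together with \eqref{eq:system}, this gives (2). In case (3), the same injectivity shows that $\deg_xF_j\leqslant\max(j,\deg_xF_{j+2}+d)$.
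\end{proof}

By (2), an integral is determined by $w(x_0)$, and it continues analytically along every path along which $V$ does. In particular, if $V$ is meromorphic on $\C^n$, then $\dim I_N$ is the same at all of its regular points.

The substitution $x\mapsto x_0+\varepsilon x$, $p\mapsto\sqrt M\,p$ identifies the integrals of $(V,\hbar^2)$ with those of
\begin{equation}\label{eq:scale}
\Big(\frac{V(x_0+\varepsilon x)-c}{M},\ \frac{\hbar^2}{\varepsilon^2M}\Big),\qquad\varepsilon,M\in\C\setminus\{0\},\quad c\in\C,
\end{equation}
and it preserves degrees and commutativity. We call \eqref{eq:scale} a \emph{rescaling}.

\begin{proposition}\label{prop:limit}
\leavevmode
\begin{enumerate}
\item Let $V_k\to V$ locally uniformly on a ball, and let $\hbar_k^2\to\hbar^2$. Let $W_k\subset I_N(V_k,\hbar_k^2)$ be subspaces of dimension $m$. Then, along a subsequence, suitable bases of the $W_k$ converge locally uniformly to a basis of an $m$-dimensional subspace $W\subset I_N(V,\hbar^2)$. If each $W_k$ consists of commuting integrals, then so does $W$. In particular, a limit of rescalings of a nonrigid system is not rigid.
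\item Suppose that $\dim I_N(V+\epsilon U,\epsilon\hbar^2)>t_N$ for all $\epsilon\neq0$. Then there is a family $F^0+\epsilon F^1+\ldots$ of integrals of these systems, holomorphic near $\epsilon=0$, such that $F^0$ is not a polynomial in $P$ and $\frac12p^2+V$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), choose bases whose vectors $w$ at the center of the ball are orthonormal, and pass to a subsequence along which these vectors converge. By Proposition~\ref{prop:finite}(2), the integrals converge with all their derivatives. Both \eqref{eq:system} and the vanishing of brackets pass to the limit.

For (2), given a vector $w_0$, solve the system of Proposition~\ref{prop:finite}(2) along the rays from $x_0$. The requirement that the result come from an integral is a set of linear equations in $w_0$ with coefficients holomorphic in $\epsilon$. Their solutions over the discrete valuation ring $\C\{\epsilon\}$ form a direct summand of a free module. Its rank is the dimension of the solution space for generic $\epsilon$, and so exceeds $t_N$. Thus the values of these solutions at $\epsilon=0$ span a space of dimension greater than $t_N$.
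\end{proof}

\begin{proposition}\label{prop:periodic}
Let $\omega\neq0$, and let $V$ be holomorphic and $\omega\Z^n$-periodic on a connected $\omega\Z^n$-invariant open set. If the system is not rigid, then it has an integral with a nontrivial constant symbol.
\end{proposition}
\begin{proof}
The symbols of a given degree, together with $0$, form a finite-dimensional space of polynomials. Continuing an integral from $x_0$ to $x_0+\omega e_i$ and translating back, we see that this space is invariant under translation by $\omega e_i$. Hence it is invariant under the logarithm $\omega\,\partial/\partial x_i$ of this unipotent operator.

Suppose that all constant symbols are trivial. Then some symbol depends on $x$. By differentiating it, we obtain a symbol $\tau_0(p)+\sum x_i\tau_i(p)$ in which $\tau_1,\ldots,\tau_n$ are trivial and not all zero. The equation $DF_N=0$ gives $\sum p_i\tau_i=0$. On a generic level set of $(P,p^2)$, the $\tau_i$ are constant, and this set spans $\C^n$ because $n\geqslant3$. So $\tau_1=\ldots=\tau_n=0$, a contradiction.
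\end{proof}

\section{Main result}\label{sec:main}
Fix $n\geqslant3$ and $\hbar\geqslant0$. Let $f$ be real-analytic on an interval $(0,\ell)$, with no condition at the endpoints. We consider \eqref{eq:H} near a configuration with $0<x_{ij}<\ell$ for all $i<j$.

\begin{theorem}\label{thm:main}
Suppose that system \eqref{eq:H} has an integral, of any degree, with a nontrivial constant symbol. Then:
\begin{enumerate}
\item $f=g\wp_\Lambda+h$ for a constant $g$, a discrete subgroup $\Lambda\subset\C$, and a polynomial $h$.
\item If this meromorphic function is even and the system is completely integrable, then
\[
f=g\wp_\Lambda+c\qquad\text{or}\qquad f=gx^{-2}+bx^2+c
\]
with constants $b$ and $c$. Complete integrability is not needed if $g\neq0$ and $\Lambda\neq\{0\}$.
\end{enumerate}
\end{theorem}

Conversely, the potentials in (2) are known to have integrals with nontrivial constant symbols \cite{OP1,OP2}. For the first family, there is one with symbol $\sum p_i^3$. For the second, the product of the cubic raising and lowering operators in the center of mass frame has symbol $\big(\sum(p_i-P/n)^3\big)^2$.

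For particles on a circle, no assumption on the symbol is needed.

\begin{corollary}
Let $f$ be periodic with a real period and meromorphic in a neighborhood of $\R$. If \eqref{eq:H} has an integral that is not a polynomial in $H$ and $P$, then $f=g\wp_\Lambda+c$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:periodic}, Theorem~\ref{thm:main}(1) applies. If $g\neq0$, then the period preserves the set of poles, and so it belongs to $\Lambda$. In either case, the polynomial $h$ is periodic, and so constant.
\end{proof}

\begin{corollary}
Let $f$ be real-valued, analytic on $(0,\infty)$, and bounded as $x\to+\infty$. If \eqref{eq:H} has an integral with a nontrivial constant symbol, then $f=gx^{-2}+c$ or $f=g\sinh^{-2}\kappa x+c$.
\end{corollary}
\begin{proof}
If $g\neq0$ in Theorem~\ref{thm:main}(1), then $\Lambda$ is invariant under conjugation and $\Lambda\cap\R=\{0\}$. Hence $\Lambda\subset i\R$. So $g\wp_\Lambda$ has the stated form and is bounded as $x\to+\infty$, and $h$ is constant.
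\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integral $F$ of degree $N$ with nontrivial constant symbol $\sigma(p)$. Let $u$ be a primitive of $f$, and set
\[
\Phi(s,t)=u(s)u(t)-u(s+t)\big(u(s)+u(t)\big).
\]
We will establish the following:
\begin{itemize}
\item $\Phi$ satisfies a linear differential equation with constant coefficients. (Lemma~\ref{lem:pde})
\item $f=g\wp_\Lambda+h$ with $h$ entire. (Lemma~\ref{lem:poles})
\item $h$ is a polynomial. (Lemmas~\ref{lem:exp}, \ref{lem:poly})
\item If $f$ is even, $g\neq0$, and $\Lambda\neq\{0\}$, then $h$ is constant. (Lemmas~\ref{lem:linear}, \ref{lem:const})
\item If $f=gx^{-2}+h$ is even and the system is completely integrable, then $\deg h\leqslant2$. (Lemma~\ref{lem:degree})
\end{itemize}
These statements together give the theorem.

\begin{lemma}\label{lem:pde}
There is a nonzero homogeneous polynomial $Q$ such that $Q(\partial_s,\partial_t)\Phi=0$.
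\end{lemma}
\begin{proof}
By \eqref{eq:rot}, there are $1<i<j$ such that $\sigma$ is not invariant under the rotations of the plane $\Pi$ spanned by
\[
\alpha=e_1-e_i,\qquad\beta=e_i-e_j,\qquad\gamma=e_j-e_1.
\]
These vectors have sum $0$, and the product of any two of them is $-1$. Put $s=\alpha\cdot x$, $t=\beta\cdot x$, and
\[
u_\alpha=u(s),\qquad u_\beta=u(t),\qquad u_\gamma=-u(s+t),
\]
so that $\Phi=u_\alpha u_\beta+u_\beta u_\gamma+u_\gamma u_\alpha$. Write $V=\sum_\rho f_\rho(\rho\cdot x)$, where $\rho$ takes one of the values $\pm(e_l-e_m)$ for each pair $l<m$, and $\alpha,\beta,\gamma$ are among the chosen vectors. Then $f_\rho=u_\rho'$ for $\rho=\alpha,\beta,\gamma$, where $u_\rho$ is viewed as a function of $\rho\cdot x$.

By \eqref{eq:system}, $DF_{N-2}=\sum f_\rho'\,\partial_\rho\sigma$. Hence
\[
F_{N-2}=\sum_\rho f_\rho\frac{\partial_\rho\sigma}{p_\rho}+K,\qquad DK=0.
\]
Clearing denominators and using Proposition~\ref{prop:finite}(1), we get $K\in\C(p)[x]$. The next equation of the same parity is
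\begin{equation}\label{eq:second}
DF_{N-4}=\sum_{\rho,\rho'}f_\rho f'_{\rho'}\,\partial_{\rho'}\frac{\partial_\rho\sigma}{p_\rho}+\sum_\rho\Big(f_\rho'\,\partial_\rho K-\frac{\hbar^2}{24}f_\rho'''\,\partial_\rho^3\sigma\Big).
\end{equation}
Let $R$ be the sum of the six terms of the first sum in which $\rho$ and $\rho'$ are distinct elements of $\{\alpha,\beta,\gamma\}$. Every other term is annihilated by a power of $e\cdot\nabla_x$, where $e$ is orthogonal to the one or two vectors that occur in the term but is not orthogonal to $\Pi$. Let $T(\nabla_x)$ be the product of these powers. Then $T$ is a homogeneous polynomial that does not vanish identically on $\Pi$. Set $\Theta(p)=(p_\alpha p_\beta p_\gamma)^2$. We obtain
\begin{equation}\label{eq:TR}
D\big(\Theta\,T(\nabla_x)F_{N-4}\big)=T(\nabla_x)\,\Theta R,
\end{equation}
and both sides are polynomials in $p$.

Let $A$ be a skew-symmetric matrix with $\alpha\cdot A\beta=1$. Then also $\beta\cdot A\gamma=\gamma\cdot A\alpha=1$. Apply to \eqref{eq:TR} the map
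\[
\sum c_\nu(x)p^\nu\longmapsto\sum(A\nabla_x)^\nu c_\nu.
\]
The left-hand side goes to $0$, since $A\nabla_x\cdot\nabla_x=0$. On $u_\alpha u_\beta$, the operator $\nabla_x$ acts as $k=a\alpha+b\beta$, where $a$ and $b$ denote differentiation of the first and the second factor. For $p=Ak$, we have $p_\alpha=b$ and $p_\beta=-a$. Apart from the common factor $T\Theta$, the two terms of $R$ that involve $\alpha$ and $\beta$ therefore give the following operator, applied to $u_\alpha u_\beta$:
\begin{align*}
ab^2\,\partial_\beta\frac{\partial_\alpha\sigma}{p_\alpha}+a^2b\,\partial_\alpha\frac{\partial_\beta\sigma}{p_\beta}
&=ab^2\Big(\frac{\partial_\alpha\partial_\beta\sigma}{b}+\frac{\partial_\alpha\sigma}{b^2}\Big)+a^2b\Big(-\frac{\partial_\alpha\partial_\beta\sigma}{a}+\frac{\partial_\beta\sigma}{a^2}\Big)\\
&=k\cdot(\nabla\sigma)(Ak).
\end{align*}
By cyclic symmetry, the other two pairs give the same expression in $k$. Thus $\Phi$ is annihilated by the operator that corresponds to the homogeneous polynomial
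\[
T(k)\,\Theta(Ak)\,\big(k\cdot(\nabla\sigma)(Ak)\big),\qquad k\in\Pi.
\]

The first two factors are nonzero polynomials. To make the third one nonzero, let $J$ be the generator of the rotations of $\Pi$ with $\alpha\cdot J\beta=1$. Choose a real $p$ with $Jp\cdot\nabla\sigma(p)\neq0$, and write $p=Jk+q$ with $k\in\Pi$ and $q\perp\Pi$. Then $k$ is a nonzero multiple of $Jp$. The matrix $A=J+(qk^{\mathsf T}-kq^{\mathsf T})/(k\cdot k)$ satisfies $\alpha\cdot A\beta=1$ and $Ak=p$, as required.
\end{proof}

The continuation argument in the next proof is an elementary case of Zerner's theorem \cite{Zer}.

\begin{lemma}\label{lem:poles}
We have $f=g\wp_\Lambda+h$ with $h$ entire. If $g\neq0$ and $\Lambda$ has rank $2$, then $h$ is a polynomial.
\end{lemma}
\begin{proof}
We may assume that $u$ is not a polynomial. Let $z_1,z_2,z_3$ be the deviations of $\alpha\cdot x$, $\beta\cdot x$, $\gamma\cdot x$ from their values at the base point, so that $z_1+z_2+z_3=0$. Write
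\[
\Phi=u_1(z_1)u_2(z_2)+u_2(z_2)u_3(z_3)+u_3(z_3)u_1(z_1).
\]
Let $r_i\in(0,\infty]$ be the radius of the largest disc about $0$ to which $u_i$ extends meromorphically. The equation of Lemma~\ref{lem:pde} holds on the convex set where all $|z_i|<r_i$.

Use $(z_1,z_3)$ as coordinates, with partial derivatives $\partial_1,\partial_3$. Up to a constant factor, the operator of Lemma~\ref{lem:pde} is $\partial_1^m\prod_l(\partial_3-c_l\partial_1)$. Hence
\[
\Psi:=\partial_1^m\Phi=\partial_1^m(u_1u_2)+u_3G,\qquad G=u_1^{(m)}(z_1)+(-1)^mu_2^{(m)}(z_2),
\]
is annihilated by $\prod_l(\partial_3-c_l\partial_1)$. We have $G\not\equiv0$, since otherwise $u_1^{(m)}$ would be constant. Let $C>\max(0,|c_l|)$ for all $l$. Integrating along the characteristics of one factor at a time, we see the following. If $\Psi$ is holomorphic near the disc $\{|z_1-\zeta_1|<\delta,\ z_3=\zeta\}$, then it extends holomorphically to
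\begin{equation}\label{eq:cone}
\{|z_1-\zeta_1|+C|z_3-\zeta|<\delta\}.
\end{equation}

Let $|\zeta_3|\leqslant r_3$ and $|\zeta_3|<r_1+r_2$. Choose $\zeta_1$ with $|\zeta_1|<r_1$ and $|\zeta_1+\zeta_3|<r_2$ such that $u_1(z_1)$ and $u_2(z_2)$ are holomorphic near the point $(\zeta_1,\zeta_3)$. Apply \eqref{eq:cone} with a fixed small $\delta$ and with a regular point $\zeta$ of $u_3$ such that $|\zeta|<r_3$ and $\zeta$ is sufficiently close to $\zeta_3$. We conclude that
\begin{equation}\label{eq:uG}
u_3G\ \text{ extends holomorphically to a neighborhood of }(\zeta_1,\zeta_3).
\end{equation}
Dividing by $G$, we see that $u_3$ extends meromorphically to $\zeta_3$. Therefore $r_3\geqslant r_1+r_2$. The same holds for all permutations of the indices, and so all $r_i$ are infinite. Thus $u$ is meromorphic on $\C$.

Let $\Lambda$ be the set of poles of $u$. If it is empty, we take $g=0$. Otherwise, let $\omega\in\Lambda$. By \eqref{eq:uG} with the indices permuted, there is an $m$ such that
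\[
u(s)\big(u^{(m)}(t)-u^{(m)}(s+t)\big)
\]
is holomorphic at the generic points of the line $s=\omega$. Hence $u^{(m)}$ has period $\omega$. If the pole at $\omega$ were multiple, we would also get $u^{(m+1)}(\omega+t)=0$ for all $t$, which is false. So all poles are simple, and translation by a pole preserves the poles and their residues. It follows that $\Lambda$ is a discrete subgroup and that all residues have the same value $-g$. Hence $h=u'-g\wp_\Lambda$ is entire, and $h^{(m)}$ is $\Lambda$-periodic. If $\Lambda$ has rank $2$, then $h^{(m)}$ is constant.
\end{proof}

From now on, $V$ is meromorphic on $\C^n$, and we may rescale about any point. The first model system is a case of the exponential interactions of \cite{KT}. We include a proof, because we need to exclude even a single additional integral.

\begin{lemma}\label{lem:exp}
The classical system with potential $\sum_{j=2}^ne^{x_1-x_j}$ is rigid.
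\end{lemma}
\begin{proof}
By Proposition~\ref{prop:periodic}, it suffices to show that every constant symbol $\tau$ of an integral $G$ is trivial. Let $m$ be the degree of $G$, and let $\alpha_j=e_1-e_j$. For $\mu=\sum m_j\alpha_j$ with integers $m_j\geqslant0$, put $|\mu|=\sum m_j$, and define $\tau_\mu\in\C(p)$ by
\begin{equation}\label{eq:rec}
\tau_0=\tau,\qquad p_\mu\tau_\mu=\sum_{j:\,m_j>0}\partial_{\alpha_j}\tau_{\mu-\alpha_j}.
\end{equation}
For $\mu\neq0$, the operator $D$ is bijective on $e^{\mu\cdot x}\C(p)[x]$. By \eqref{eq:system}, Proposition~\ref{prop:finite}(1), and induction on $k$,
\[
G_{m-2k}-\sum_{|\mu|=k}e^{\mu\cdot x}\tau_\mu\ \in\ \sum_{|\mu|<k}e^{\mu\cdot x}\C(p)[x].
\]
The functions $x^\nu e^{\mu\cdot x}$ are linearly independent. Hence all $\tau_\mu$ are polynomials, and $\tau_\mu=0$ for $2|\mu|>m$.

Fix distinct $\alpha,\beta\in\{\alpha_2,\ldots,\alpha_n\}$, and form the finite sums
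\[
G^0=\sum_{k\geqslant0}e^{k\alpha\cdot x}\tau_{k\alpha},\qquad G^1=\sum_{k\geqslant0}e^{(k\alpha+\beta)\cdot x}\tau_{k\alpha+\beta}.
\]
By \eqref{eq:rec}, along the trajectories of $\frac12p^2+e^{\alpha\cdot x}$ we have
\[
\dot G^0=0,\qquad\dot G^1=e^{\beta\cdot x}\partial_\beta G^0.
\]
Choose orthonormal coordinates $(s,y)$ with $\alpha\cdot x=\sqrt2\,s$. Since $\alpha\cdot\beta=1$, we have $\beta\cdot x=s/\sqrt2+b\cdot y$ with $b\neq0$. On a real trajectory, $E=\frac12p_s^2+e^{\sqrt2s}$ and $p_y$ are constant, $s\sim-\sqrt{2E}\,|t|$, and $p_s\to\mp\sqrt{2E}$ as $t\to\pm\infty$. Comparing the limits of $G^0$ at the two ends, we find a polynomial $\Gamma$ such that
\[
\tau=\Gamma(\tfrac12p_s^2,p_y),\qquad G^0=\Gamma(E,p_y).
\]

If $|b\cdot p_y|<\sqrt E$, then $e^{\beta\cdot x}$ decays exponentially at both ends, and so does $G^1$. Integrating $\dot G^1$ and $\frac d{dt}e^{\beta\cdot x}$ over $\R$ gives
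\[
\int e^{\beta\cdot x}\Big(\frac{p_s}{\sqrt2}\,\Gamma_E+b\cdot\nabla_{p_y}\Gamma\Big)dt=0,\qquad\int e^{\beta\cdot x}\Big(\frac{p_s}{\sqrt2}+b\cdot p_y\Big)dt=0.
\]
Since $\int e^{\beta\cdot x}dt>0$, it follows that $b\cdot\nabla_{p_y}\Gamma=(b\cdot p_y)\Gamma_E$ on an open set, and so identically. This says that $\tau$ is invariant under the rotations of $\langle\alpha,\beta\rangle$. By \eqref{eq:rot}, $\tau$ is trivial.
\end{proof}

\begin{lemma}\label{lem:poly}
The function $h$ is a polynomial.
\end{lemma}
\begin{proof}
Suppose that $h$ is transcendental. By Lemma~\ref{lem:poles}, we may assume that $\Lambda$ lies in a real line $\mathbb L$ through $0$. Then
\[
|\wp_\Lambda(z)|\leqslant C\big(1+\operatorname{dist}(z,\mathbb L)^{-2}\big).
\]
Take $z_k,\nu_k$ from Theorem~\ref{thm:WV}, and rescale about $(z_k,0,\ldots,0)$ with $\varepsilon_k=z_k/\nu_k$ and $M_k=h(z_k)$. Then $M_k\to\infty$ and $\varepsilon_k^2M_k\to\infty$, so the rescaled $\hbar^2$ tends to $0$. The rescaled potential is
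\[
\frac1{M_k}\sum_{j\geqslant2}f(z_k+\varepsilon_kx_{1j})+\frac1{M_k}\sum_{2\leqslant i<j}f(\varepsilon_kx_{ij}).
\]

Along a subsequence, each of the lines $(\mathbb L-z_k)/\varepsilon_k$ and $\mathbb L/\varepsilon_k$ converges or tends to infinity. Choose a closed ball in $\C^n$ on which no $x_{ij}$ lies on a limit line. On this ball, the terms with $\wp_\Lambda$ are $O\big((1+|\varepsilon_k|^{-2})/|M_k|\big)$, and so they tend to $0$. The terms with $h$ in the second sum are eventually bounded by $\mathcal M(|z_k|/2)/\mathcal M(|z_k|)$. This ratio tends to $0$, because $\log\mathcal M(r)$ is a convex function of $\log r$ with unbounded slope. Thus the rescaled potentials converge to $\sum_{j\geqslant2}e^{x_{1j}}$. This contradicts Proposition~\ref{prop:limit}(1) and Lemma~\ref{lem:exp}.
\end{proof}

Part (1) of the theorem is proved. We now assume that $f$ is even. Then $h$ is even as well. For even $d$, let $V_d=\sum_{i<j}x_{ij}^d$.

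\begin{lemma}\label{lem:linear}
Let $g\neq0$, and let $a\in\C^n$ have distinct coordinates with sum $0$. Then the system $(a\cdot x+gV_{-2},\hbar^2)$ is rigid.
\end{lemma}
\begin{proof}
Suppose not. Rescaling with $\varepsilon=M=\epsilon^{-1/3}$ gives the system $(a\cdot x+\epsilon gV_{-2},\epsilon\hbar^2)$ for any $\epsilon\neq0$. Let $F^0+\epsilon F^1+\ldots$ be the family given by Proposition~\ref{prop:limit}(2). Let $\phi^t$ be the flow of $H_0=\frac12p^2+a\cdot x$, and let $\{A,B\}=\nabla_xA\cdot\nabla_pB-\nabla_pA\cdot\nabla_xB$. The terms of \eqref{eq:system} with $r\geqslant3$ are $O(\epsilon^2)$. Hence, along $\phi^t$,
\[
\dot F^0=0,\qquad\dot F^1=g\{V_{-2},F^0\}.
\]
Here $F^0\in\C[x,p]$ by Proposition~\ref{prop:finite}(3), and $F^1$ is a polynomial in $p$ whose coefficients continue analytically off the hyperplanes $x_i=x_j$.

Fix $\rho=e_i-e_j$ and put $a_\rho=\rho\cdot a\neq0$. On a trajectory, $s=\rho\cdot x$ satisfies $\ddot s=-a_\rho$, and
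\[
E_\rho=p_\rho^2+2a_\rho\,\rho\cdot x
\]
is constant. At a simple zero of $s(t)$, we have $\dot s^2=E_\rho$, and the residue of $dt/s^2$ is $-\ddot s/\dot s^3=a_\rho E_\rho^{-3/2}$.

Let $x$ be close to a generic point of the hyperplane $s=0$, and let $p$ vary in a small ball on which $p_\rho\neq0$. Follow the trajectory along a small loop in complex time around the nearby zero of $s(t)$. Then $x$ goes once around the hyperplane. Since $\phi^t$ preserves the bracket and $F^0$, the increment of $F^1$ is
\[
g\Big\{\oint V_{-2}\circ\phi^t\,dt,\ F^0\Big\}=-3\pi i\,g\,a_\rho E_\rho^{-5/2}\{E_\rho,F^0\}.
\]
This increment is a difference of two branches of $F^1$, so it is a polynomial in $p$. For $\rho\cdot x\neq0$, the polynomial $E_\rho$ in $p$ is not a square. Therefore $\{E_\rho,F^0\}=0$.

Put $\alpha_j=e_1-e_j$. Then $F^0$ commutes with $E_{\alpha_2},\ldots,E_{\alpha_n}$, and so also with
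\[
\{E_{\alpha_2},E_{\alpha_j}\}=4(a_{\alpha_2}p_{\alpha_j}-a_{\alpha_j}p_{\alpha_2}),\qquad3\leqslant j\leqslant n.
\]
These $2n-3$ functions have everywhere independent differentials, and they commute with $H_0$, $P$, and $X$. The latter three functions are part of a polynomial coordinate system on $\C^{2n}$. Hence the $2n-3$ Hamiltonian vector fields span the tangent spaces to the fibers of $(H_0,P,X)$, and $F^0\in\C[H_0,P,X]$. Finally, $0=\dot F^0=P\,\partial F^0/\partial X$. So $F^0\in\C[H_0,P]$, contrary to its choice.
\end{proof}

\begin{lemma}\label{lem:const}
If $g\neq0$ and $\Lambda\neq\{0\}$, then $h$ is constant.
\end{lemma}
\begin{proof}
Suppose that $h$ has leading term $cx^d$ with $d\geqslant2$ even. Take $\omega\in\Lambda\setminus\{0\}$ and $m=(1,2,\ldots,n)$. For each positive integer $k$, rescale about $k\omega m$ with $\varepsilon=k^{(1-d)/3}$ and $M=\varepsilon^{-2}$. This does not change $\hbar^2$. By periodicity, the terms with $\wp_\Lambda$ become $g\varepsilon^2\wp_\Lambda(\varepsilon x_{ij})$, which tend to $gx_{ij}^{-2}$ as $k\to\infty$.

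In the polynomial part, we discard the constant term. The terms of degree $l\geqslant1$ in $x$ are $O(\varepsilon^{2+l}k^{d-l})$, and they tend to $0$ for $l\geqslant2$. The linear term tends to $a\cdot x$, where
\[
a_i=c\,d\,\omega^{d-1}\sum_{j=1}^n(i-j)^{d-1}.
\]
Since $d-1$ is odd, these numbers are distinct and have sum $0$. This contradicts Proposition~\ref{prop:limit}(1) and Lemma~\ref{lem:linear}.
\end{proof}

\begin{lemma}\label{lem:degree}
If $f=gx^{-2}+h$, where $g$ may be $0$, and the system is completely integrable, then $\deg h\leqslant2$.
\end{lemma}
\begin{proof}
Suppose that $h$ has leading term $cx^d$ with $d\geqslant4$ even. The rescalings about $0$ with $\varepsilon\to\infty$ and $M=c\varepsilon^d$ converge to $(V_d,0)$ off the hyperplanes $x_i=x_j$. We first show the following:
\begin{equation}\label{eq:growth}
\text{\parbox{.85\textwidth}{If the system has $r$ integrals whose ordered monomials are linearly independent, then $(V_d,0)$ has $r$ independent polynomial integrals. If the former commute, the latter can be chosen in involution.}}
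\end{equation}
Let $N'$ bound the degrees of the given integrals. Their monomials of degree at most $k$ span a subspace of $I_{kN'}$ of dimension $\binom{k+r}r$. By Proposition~\ref{prop:limit}(1), we obtain a subspace $W\subset I_{kN'}(V_d,0)$ of the same dimension, which is commutative if the given integrals commute. By Proposition~\ref{prop:finite}(3), the elements of $W$ are polynomials of degree at most $(d+1)kN'$ in each variable. Their leading exponents, in the lexicographic order, form a set of $\binom{k+r}r$ points of $\Z^{2n}$. A linear subspace of dimension $r-1$ contains at most $((d+1)kN'+1)^{r-1}$ of these points. So, for large $k$, there are $r$ elements of $W$ with linearly independent leading exponents. They are algebraically independent, and therefore functionally independent. This proves \eqref{eq:growth}.

By \eqref{eq:growth} with $r=n$, Theorem~\ref{thm:MR} applies to $V_d$. Let $v$ be the point whose first two coordinates equal $(n-2)\kappa$ and whose other coordinates equal $-2\kappa$, where $dn(n\kappa)^{d-2}=1$. A direct computation gives
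\[
\nabla V_d(v)=v,\qquad V_d''(v)(e_1-e_2)=\frac{(d-1)(n-2)}n\,(e_1-e_2).
\]
This eigenvalue lies in $(1,d-1)$ unless $n=3$ and $d=4$.

It remains to consider $n=3$ and $d=4$. By Example~\ref{ex:quartic}, the system has integrals with the symbols $P$, $p^2$, $L^2$, and $\sigma$. These are algebraically independent, since $\sigma$ is not rotation invariant and only $L^2$ depends on $x$. By \eqref{eq:growth}, the classical system with potential $V_4=\frac92r^4$ has four independent polynomial integrals.

Let $G$ be any polynomial integral of this system. Its leading coefficient with respect to $X$ is also an integral. On a real trajectory with $P\neq0$, the coordinate $X$ is unbounded, while the momenta and the $x_{ij}$ are bounded. It follows that $G$ does not depend on $X$. For fixed $P$, it is therefore an integral of the planar motion in the central potential $\frac92r^4$. The apsidal angle of this motion is an analytic function of the energy and the angular momentum. It is not constant, since it tends to $\pi/\sqrt6$ for nearly circular orbits and to $\pi/2$ for nearly radial ones. Hence the invariant tori that carry dense orbits are dense, and $G$ is a function of $H$, $L$, and $P$. So there are at most three independent integrals, a contradiction.
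\end{proof}

With Lemmas~\ref{lem:const} and~\ref{lem:degree}, part (2) follows, and Theorem~\ref{thm:main} is proved.
\end{proof}

\end{document}
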